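\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\row{{\mathbf{r}}}
\newcommand\ep{\epsilon}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Id{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[The least singular value under symmetric perturbation]{On the least singular value of randomly perturbed symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n=F_n+X_n$, where $F_n$ is a fixed symmetric matrix with entries of size at most $n^\gamma$, and $X_n$ is a random symmetric matrix with iid entries of zero mean and unit variance. We prove that
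$\P(\sigma_n(M_n)\le \ep)\le n^{(\gamma+7)^2}\ep+e^{-cn}$ for all $\ep\ge0$,
and that $(\gamma+7)^2$ cannot be replaced by $(\gamma-1)^2$ when $\gamma>1$. We also determine, up to an additive $O(\gamma)$, the least $A$ which guarantees $\P(\sigma_n(M_n)\le n^{-A})\le n^{-B}$ for $\gamma>1$. It is $2\gamma\sqrt B$ if $B\le\gamma^2$, and $B+\gamma^2$ otherwise. The same results hold for perturbations with independent entries.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\xi$ is a real random variable of zero mean and unit variance, and $F_n$ is a deterministic real $n$ by $n$ matrix with entries $|f_{ij}|\le n^\gamma$. We add a random matrix $X_n$ built from copies of $\xi$, and study the least singular value
$$\sigma_n(M_n)=\inf_{\|x\|=1}\|M_nx\|,\qquad M_n=F_n+X_n.$$

When the entries of $X_n$ are independent Gaussians, Sankar, Spielman and Teng \cite{SST} showed that $\P(\sigma_n(M_n)\le\ep)=O(\ep\sqrt n)$ for every $F_n$. For discrete $\xi$ the size of $F_n$ matters, and the basic result is due to Tao and Vu.

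\begin{theorem}\cite{TVcir}\label{theorem:TV}
If the entries of $X_n$ are iid copies of $\xi$, then for each $B>0$ one can find $A>0$ with
\begin{equation}\label{eqn:AB}
\P(\sigma_n(M_n)\le n^{-A})\le n^{-B}.
\end{equation}
\end{theorem}

For sub-Gaussian $\xi$ one can take $A=O((1+\gamma)(1+B))$ \cite{TVcomp}, while Jain, Sah and Sawhney \cite{JSS} showed that $A$ must in general be at least of order $\gamma\sqrt B$. Jain \cite{J} extended Theorem \ref{theorem:TV} to probabilities as small as $\exp(-n^c)$. The optimal bound $O(\ep\sqrt n)+e^{-cn}$ is known when $F_n$ has $\Omega(n)$ singular values of size $O(\sqrt n)$ \cite{RV,JSS}, and it is false for general $F_n$.

Our main subject is the {\it symmetric model}. Here $F_n$ and $X_n$ are symmetric, and the entries $x_{ij}$, $i\le j$, are iid copies of $\xi$.

\begin{theorem}[Nguyen \cite{Ng}]\label{theorem:Ng}
In the symmetric model, for each $B>0$ there is $A>0$ for which \eqref{eqn:AB} holds.
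\end{theorem}

Much more is known without the shift $F_n$. Improving on a line of work started by Vershynin \cite{V}, Campos, Jenssen, Michelen and Sahasrabudhe proved the following.

\begin{theorem}\cite{CJMS2}\label{theorem:CJMS}
In the symmetric model with $F_n=0$ and $\xi$ sub-Gaussian, $\P(\sigma_n(M_n)\le\ep)\le C\ep\sqrt n+e^{-cn}$ for all $\ep\ge0$.
\end{theorem}

For general $F_n$, Farrell and Vershynin \cite{FV} obtained the bound $O(n^2\ep)$ when $\xi$ has a bounded density. At $\ep=0$, a recent theorem of Liang, Yu and Yu \cite{LYY} gives an exponential bound for every $F_n$ and $\xi$; see also \cite{OAI} for the sharp rate for unshifted Bernoulli matrices. For general $F_n$, general $\xi$ and $\ep>0$, we know of no improvement of Theorem \ref{theorem:Ng}.

We show that in this full generality the tail is linear in $\ep$, down to exponentially small scales.

\begin{theorem}[Main theorem]\label{theorem:main}
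Let $\gamma>0$, and let $\xi$ have zero mean and unit variance. There is $c>0$, depending only on $\gamma$ and the law of $\xi$, such that in the symmetric model, for all sufficiently large $n$ and all $\ep\ge0$,
$$\P(\sigma_n(M_n)\le\ep)\le n^{(\gamma+7)^2}\ep+e^{-cn}.$$
\end{theorem}

This gives $A=B+O_\gamma(1)$ in Theorem \ref{theorem:Ng}. One can do better when $B$ is small compared with $\gamma^2$. Set
$$A_0(B,\gamma):=\begin{cases}2\gamma\sqrt B&\text{if }B\le\gamma^2,\\ B+\gamma^2&\text{if }B\ge\gamma^2.\end{cases}$$

\begin{theorem}\label{theorem:exponent}
In the symmetric model, for each $B>0$ and all sufficiently large $n$, \eqref{eqn:AB} holds with $A=A_0(B,\gamma)+18\gamma+50$.
\end{theorem}

A part of the proof covers the setting of Theorem \ref{theorem:TV}, where it closes the gap between \cite{TVcomp} and \cite{JSS}.

\begin{theorem}\label{theorem:iid}
Theorems \ref{theorem:main} and \ref{theorem:exponent} also hold when all entries of $X_n$ are iid copies of $\xi$ and $F_n$ is not assumed symmetric.
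\end{theorem}

For Bernoulli ($\pm1$) entries the term $e^{-cn}$ is needed, since two rows may coincide. The exponents are also sharp to leading order.

\begin{proposition}\label{prop:lower}
Let $\gamma>1$ and let $\xi$ be Bernoulli. In either model, Theorem \ref{theorem:main} is false with $(\gamma-1)^2$ in place of $(\gamma+7)^2$. For every $B>0$, Theorem \ref{theorem:exponent} is false with $A=A_0(B,\gamma)-3\gamma$.
\end{proposition}

\begin{remark}
We do not determine the term of order $\gamma$ in these exponents. In particular, for $F_n=0$ and sub-Gaussian $\xi$, the factor $\sqrt n$ of Theorem \ref{theorem:CJMS} is better than ours. We also do not treat a non-symmetric $F_n$ with a symmetric $X_n$, a case raised in \cite{Ng}.
\end{remark}

Since $\|F_n\|\le n^{\gamma+1}$, we obtain a bound for the condition number $\kappa(M_n)=\|M_n\|/\sigma_n(M_n)$.

\begin{corollary}
In either model, for large $n$ and all $t>0$,
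$$\P(\kappa(M_n)\ge t)\le n^{(\gamma+8)^2}/t+e^{-cn}+\P(\|X_n\|>n^{\gamma+1}).$$
\end{corollary}

{\bf Notation}. We write $e(x)=\exp(2\pi\sqrt{-1}x)$, $\Vol$ for Lebesgue measure, $\row_i(M)$ for the rows of $M$, and $v_J$ for the restriction of a vector $v$ to $J\subset[n]$. We always assume that $n$ is large. The threshold for $n$, the constants $c,C$, and the constants implicit in $O,\Omega,\ll,\gg$ may depend on the law of $\xi$ and on fixed parameters such as $\gamma$. They never depend on $F_n$ or $\ep$.

\section{The approach to prove Theorem \ref{theorem:main}}

Fix $\ell\ge3$ and set
$$L:=n^\ell,\qquad K:=n^{\ell^2+8\ell}.$$
Our intermediate results are stated under the following condition.

\begin{condition}\label{condition:size}
$M=F+X=(m_{ij})$ is an $n$ by $n$ matrix from the symmetric model, with $|f_{ij}|\le n^{\ell-2}$.
\end{condition}

Call $M$ {\it admissible} if, in addition, all of its principal submatrices (including $M$) are almost surely invertible. Let $x$ be a vector of iid copies of $\xi$, independent of $M$, and define
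$$Q_n(\ep):=\sup\P_{M,x}\big(|\langle M^{-1}(x+f),x+f\rangle-a|\le\ep\big).$$
The supremum is over admissible $M$, $f\in\R^n$ and $a\in\R$.

\begin{lemma}\label{lemma:reduction}
Let $\ell=\gamma+3$ and $0<\ep\le1$. In the symmetric model,
$$\P(\sigma_n(M_n)\le\ep)\le 2n\,Q_{n-1}(16n^2\ep).$$
\end{lemma}

\begin{proof}
By Fubini's theorem, for almost every $z\in[-\ep,\ep]$ the matrix $M_n-z$ is almost surely invertible and its principal submatrices of size $n-1$ are admissible. The reciprocal of the $i$-th diagonal entry of $(M_n-z)^{-1}$ has the form $m_{ii}-z-\langle M^{-1}(x+f),x+f\rangle$, where $M$ is such a submatrix and $m_{ii},M,x$ are independent. So $g(z):=\tr(M_n-z)^{-1}$ satisfies
$$\P\big(|g(z)|\ge1/(16n\ep)\big)\le n\,Q_{n-1}(16n^2\ep).$$
Now suppose that $M_n$ has an eigenvalue in $[-\ep,\ep]$. The poles of $g$ cut this interval into at most $n+1$ pieces, and $g'\ge1/(4\ep^2)$ on each of them. Hence the set of $z\in[-\ep,\ep]$ with $|g(z)|<1/(16n\ep)$ has measure at most $(n+1)\ep/(2n)\le\ep$. Integrating the last display over $z$ proves the lemma.
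\end{proof}

We will use Esseen's inequality \cite{Ess}: for every real random variable $q$ and $\ep>0$,
\begin{equation}\label{eqn:Esseen}
\sup_a\P(|q-a|\le\ep)\ll\ep\int_{|t|\le1/(2\ep)}|\E e(tq)|\,dt.
\end{equation}

Let $\xi'$ be an independent copy of $\xi$. As $\xi$ is not constant, there are $0<c_1<c_2$ and $0<\mu<1/2$ with $\P(c_1\le|\xi-\xi'|\le c_2)\ge2\mu$. Let $\zeta$ be $\xi-\xi'$ conditioned on this event. For $u\in\R^d$, $d\ge1$, put
$$\Psi(u):=\sum_i\E(1-\cos2\pi\zeta u_i)=\frac12\sum_i\E|1-e(\zeta u_i)|^2.$$
Then $\sqrt\Psi$ is even and subadditive, $\Psi(u)\le2d$, and $\sqrt{\Psi(u)}\le C_0\|u\|$ with $C_0:=1+5c_2$. Since $|\E e(t\xi)|^2\le1-2\mu\Psi(t)$, we have
\begin{equation}\label{eqn:char}
|\E e(\langle u,x\rangle)|\le e^{-\mu\Psi(u)}.
\end{equation}
Following Hal\'asz \cite{H}, we measure the arithmetic structure of $v\in\R^n$ by level sets:
$$\|\theta\|_v:=\sqrt{\Psi(\theta v)},\qquad W_v(r,T):=\Vol\{\theta\in[-T,T]:\|\theta\|_v\le r\}.$$

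\begin{theorem}[Step 1]\label{theorem:step1}
There are constants $0<\alpha,c_0<1$ such that the following holds with $R:=\alpha\sqrt n$. Assume Condition \ref{condition:size} and fix $y\in\R^n$. With probability $1-e^{-\Omega(n)}$, uniformly in $y$, every $v$ with $Mv\in\R y$ and $\|v\|_\infty\ge L^{-2}$ satisfies
\begin{align}
W_v(R/2,T)&\le K+e^{-c_0n}T&&\text{for all }T>0,\label{eqn:R1}\\
W_v(R/2,L^{j+7})&\le n^{1-j^2/4}L^{j+7}&&\text{for all integers }0\le j\le2\ell.\label{eqn:R2}
\end{align}
\end{theorem}

We call $v$ {\it regular} if it satisfies \eqref{eqn:R1} and \eqref{eqn:R2}. If $|J|\le R^2/16$, then $\Psi(\theta v_{J^c})\ge\Psi(\theta v)-R^2/8$. So for regular $v$ and all $T>0$,
\begin{equation}\label{eqn:regular}
\int_{-T}^Te^{-\mu\Psi(\theta v_{J^c})}d\theta\le W_v(R/2,T)+2Te^{-\mu R^2/8}\le K+e^{-\Omega(n)}T.
\end{equation}

\begin{theorem}[Step 2]\label{theorem:step2}
We have $Q_n(\ep)\ll K\ep+e^{-\Omega(n)}$ for all $\ep>0$, and $Q_n(L^{-j-7})\ll n^{1-j^2/4}$ for all integers $0\le j\le2\ell$.
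\end{theorem}

\begin{proof}[Proof of Theorems \ref{theorem:main} and \ref{theorem:exponent}]
Take $\ell=\gamma+3$. Since $\ell^2+8\ell+3<(\gamma+7)^2$, Lemma \ref{lemma:reduction} and Theorem \ref{theorem:step2} give Theorem \ref{theorem:main} for $0<\ep\le1$, and hence for all $\ep\ge 0$. This implies Theorem \ref{theorem:exponent} for $B\ge\gamma^2$. They also give
\begin{equation}\label{eqn:j}
\P(\sigma_n(M_n)\le n^{-\ell(j+8)})\ll n^{2-j^2/4},\qquad 0\le j\le2\ell.
\end{equation}
For $B\le\gamma^2$ take $j=\lceil2\sqrt B\rceil+3$. Then $j\le 2\ell$, $j^2/4\ge B+9/4$, and $\ell(j+8)\le2\gamma\sqrt B+18\gamma+36$.
\end{proof}

When $F$ is large, the vectors in Step 1 can really be structured at many scales. The arguments of \cite{TVcir,Ng} select one convenient scale by pigeonholing. We prove instead an inequality between the scales $T$ and $LT$, for all $T$ up to $e^{cn}$. It forces the $i$-th range of structured scales to have multiplicative length at most about $Ln^{-i/2}$. The product of these lengths is about $n^{\ell^2}$.

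In Step 2, decoupling costs a square root. We remove this loss at high frequencies by resampling a bounded number of rows, and at low frequencies by a correlation inequality.

Section \ref{section:LO} contains three lemmas of Littlewood-Offord type, and Section \ref{section:scales} contains the inequality between scales. The two steps are completed in Sections \ref{section:step1} and \ref{section:step2}. Section \ref{section:rest} proves Theorem \ref{theorem:iid} and Proposition \ref{prop:lower}.

\section{Three lemmas of Littlewood-Offord type}\label{section:LO}

A random vector $Y$ is {\it $\nu$-lazy} if its coordinates are independent, and each is the sum of a Poisson$(\nu)$ number of independent copies of $\zeta$. Thus $\E e(\langle u,Y\rangle)=e^{-\nu\Psi(u)}$.

The first lemma is a relative of the conditioned inverse Littlewood-Offord theorem of \cite{CJMS1}, and of the relative anticoncentration inequality of Hunter, Kwan, Sauermann and Sawhney \cite{HKSS}. A short proof is given in Appendix \ref{appendix:relative}.

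\begin{lemma}\label{lemma:relative}
Let $0<\nu\le1$, and let $Y,Y'\in\R^d$ be $\nu$-lazy and $\nu/2$-lazy respectively. Let $Q$ be positive semidefinite, and let $P$ be an orthogonal projection of rank $j$. Then, with $c=c(c_1,c_2)>0$,
$$\E e^{-\pi\langle(Q+P)Y,Y\rangle}\le e^{-c\nu j}\,\E e^{-\pi\langle QY',Y'\rangle}.$$
\end{lemma}

The second lemma says that structured vectors are rare. It combines Hal\'asz's duality with a container argument in the spirit of \cite{CMMM}.

\begin{lemma}\label{lemma:counting}
For each $k\ge2$ there are $0<\alpha,c<1$ such that, for $T\le e^{cn}$ and $s\ge2$,
$$\Vol\{v\in[-2,2]^n:W_v(2\alpha\sqrt n,T)\ge s\}\le C^ns^{-(1-1/k)n}.$$
\end{lemma}

\begin{proof}
Fix such a $v$, and let $\theta$ be uniform on $\{|\theta|\le T:\|\theta\|_v\le2\alpha\sqrt n\}$. By Jensen's inequality in $\zeta$ and Plancherel's identity,
$$\int_\R(1-\E_\theta\Psi(\theta t))^2dt\le\frac1{c_1s}.$$
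So the set of $t$ with $\E_\theta\Psi(\theta t)\le1/2$ has measure $O(1/s)$.

Take $m=\lceil32\log s\rceil$ independent copies $\theta_1,\dots,\theta_m$ of $\theta$, and let $\psi(t)=\frac1m\sum_j\Psi(\theta_jt)$. For every $t$ outside the above set, Hoeffding's inequality gives $\P(\psi(t)\le1/4)\le e^{-m/32}\le1/s$. We can therefore fix the $\theta_j$ so that $\{|t|\le2:\psi(t)\le1/4\}$ has measure $O(1/s)$.

Round the $\theta_j$ to a grid of small constant mesh. This changes $\psi$ into a function $\psi'$ with $|\psi-\psi'|\le1/16$ on $[-2,2]$. The set $S=\{|t|\le2:\psi'(t)\le3/16\}$ has measure $O(1/s)$. Since $\sum_i\psi(v_i)\le4\alpha^2n$, it contains all but $32\alpha^2n$ of the $v_i$.

As $v$ varies, there are at most $e^{2cnm}\le s^{70cn}$ possibilities for $S$. The volume is thus at most $C^ns^{70cn}s^{-(1-32\alpha^2)n}$, which suffices for small $\alpha$ and $c$.
\end{proof}

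The third lemma deals with the dependence between the rows. Put
$$\rho_T(v):=\int_{\R^n}e^{-\pi\|w\|^2/T^2}\prod_{i<j}e^{-\mu\Psi(v_iw_j+v_jw_i)}dw,\qquad
V_{T,\nu}(v):=\int_\R e^{-\pi\theta^2/T^2-\nu\Psi(\theta v)}d\theta.$$
By Fourier inversion and \eqref{eqn:char}, for every $z\in\R^n$,
\begin{equation}\label{eqn:rho}
\E\,T^ne^{-\pi T^2\|Mv-z\|^2}\le\rho_T(v).
\end{equation}
Averaging over $v$ goes back to Tikhomirov \cite{T}. Passing to a rectangular block and studying the rank of its conditioned copies is the method of \cite{CJMS1}, which uses a second moment.

\begin{lemma}\label{lemma:moment}
Let $k$ be a positive integer, and let $[n]=I\cup J$ be a partition with $k|J|\le n/4$. For a small constant $c>0$, all $T\le e^{cn}$ and all $v_J$,
$$\int_{[-2,2]^I}\rho_T(v)^k\,dv_I\le C^nV_{T,\mu/2}(v_J)^{k|I|}.$$
\end{lemma}

\begin{proof}
Let $Y\in\R^J$ be $\mu$-lazy, and for $u\in\R^J$ let
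$$g(u):=\int_\R e^{-\pi\theta^2/T^2-\mu\Psi(u+\theta v_J)}d\theta=T\,\E\, e(\langle u,Y\rangle)e^{-\pi T^2\langle v_J,Y\rangle^2}.$$
Keeping only the pairs with one index in $I$ and one in $J$, we get
$$\rho_T(v)\le\int_{\R^J}e^{-\pi\|w\|^2/T^2}\prod_{i\in I}g(v_iw)\,dw.$$
The positive function $g/g(0)$ is the characteristic function of the law of $Y$ reweighted by $e^{-\pi T^2\langle v_J,Y\rangle^2}$. Let $d=k|J|$, and let $Z\in\R^d$ consist of $k$ independent vectors with this law. Then
$$\rho_T(v)^k\le g(0)^{k|I|}\int_{\R^d}e^{-\pi\|w\|^2/T^2}\prod_{i\in I}\E e(v_i\langle w,Z\rangle)\,dw.$$
Multiply by $e^{-\pi\|v_I\|^2}$ and integrate, first over $v_I\in\R^I$ and then over $w$. With independent copies $Z_i$ of $Z$, this gives
\begin{equation}\label{eqn:det}
\int_{[-2,2]^I}\rho_T(v)^kdv_I\le e^{4\pi n}g(0)^{k|I|}\,\E\det\Big(T^{-2}\Id+\sum_{i\in I}Z_iZ_i^{\top}\Big)^{-1/2}.
\end{equation}

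Apply Lemma \ref{lemma:relative} with $Q$ made of $k$ diagonal blocks $T^2v_Jv_J^\top$. For every projection $P$ of rank at least $j$,
$$\P(\|PZ\|\le1)\le e^\pi\E e^{-\pi\|PZ\|^2}\le\Lambda e^{-c'j},\qquad\Lambda:=e^\pi\big(V_{T,\mu/2}(v_J)/g(0)\big)^k\ge1.$$
Expose the $Z_i$ in turn, and keep $Z_i$ if its distance to the span of those kept earlier exceeds $1$.

Suppose that exactly $d-j$ vectors are kept. Their Gram determinant is at least $1$, so the determinant in \eqref{eqn:det} is at least $T^{-2j}$. Also, at least $|I|-d\ge n/2$ vectors were discarded while the span had codimension at least $j$. This has probability at most $2^n\min(1,\Lambda e^{-c'j})^{n/2}$. For $T\le e^{c'n/2}$, the expectation in \eqref{eqn:det} is therefore at most $(n+1)2^n\Lambda^{n/2}$. Since $\Lambda^{n/2}\le\Lambda^{|I|}$, the lemma follows.
\end{proof}

\section{An inequality between two scales}\label{section:scales}

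Assume Condition \ref{condition:size} and fix $y\in\R^n$. Set
$$\eta:=\frac1{100\ell},\qquad D:=\ell^2+6\ell,\qquad r_0:=3\log n.$$
Choose an integer $k$ with $(2D+2\ell+3)/k\le\eta/2$. Let $\alpha$ be given by Lemma \ref{lemma:counting}, and let $R=\alpha\sqrt n$.

A polynomial bound on $\|M\|$ may fail with polynomial probability. We use instead the event $\mathcal G$ that
$$\prod_i\big(1+\|\row_i(M)\|^2/L^2\big)\le e^{\mu^2n}.$$
The square root of this product is at most $\prod_{i\le j}(1+m_{ij}^2/L^2)$, whose mean is at most $e$. So $\P(\mathcal G)=1-e^{-\Omega(n)}$. By Hadamard's inequality, the following hold on $\mathcal G$.
\begin{itemize}
\item $\det(\Id+M^\top M/L^2)\le e^{\mu^2n}$, and in particular $\|M\|\le Le^{\mu^2n/2}$.
\item Only $o(n)$ row norms and $o(n)$ singular values of $M$ exceed $nL$.
\end{itemize}
Let $\mathcal N:=\{v:\|v\|_\infty=1,\ Mv\in\R y\}$. We first exclude almost sparse vectors by the usual net argument.

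\begin{lemma}\label{lemma:sparse}
With probability $1-e^{-\Omega(n)}$, for every $v\in\mathcal N$ there is $\theta\in[0,L^3]$ with $\|\theta\|_v\ge n^{1/4}$.
\end{lemma}

\begin{proof}
If $|v_i|\ge L^{-2}$, then the average of $\Psi(\theta v_i)$ over $\theta\in[0,L^3]$ is at least $1/2$. So it suffices to exclude, on $\mathcal G$, those $v\in\mathcal N$ with at most $n^{2/3}$ such coordinates.

Round the coordinates of such a $v$ towards zero to multiples of $L^{-2}$. The resulting vector $v'$ has $e^{o(n)}$ possible values, support of size at most $n^{2/3}$, and $\|v'\|_\infty\ge1/2$. Also, $Mv$ is within $1/n$ of a point $z$ in a fixed subset of $\R y$ of size $e^{(\mu^2/2+o(1))n}$. For each of the $n-o(n)$ rows of norm at most $nL$ we have
$$|(Mv'-z)_i|\le n^{3/2}/L+1/n\le c_1/5.$$
For fixed $v'$ and $z$, the events $|(Mv'-z)_i|\le c_1/5$, with $i$ outside the support of $v'$, are independent. Each has probability at most $\P(|\xi-\xi'|<c_1)^{1/2}\le1-\mu$. By Hoeffding's inequality, $n-o(n)$ of them occur with probability at most $e^{-\mu^2n}$. A union bound finishes the proof.
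\end{proof}

We need a simple consequence of subadditivity. In any interval of length $T'$, the set $\{\|\theta\|_v\le r\}$ has measure at most $W_v(2r,T')$, as one sees by subtracting one of its points. In particular,
\begin{equation}\label{eqn:cover}
W_v(r,T)\le(1+2T/T')\,W_v(2r,T')\qquad\text{for all }T,T'>0.
\end{equation}
Note also that if $\|v\|_\infty=1$, then $\|\theta\|_v\le C_0$ for $|\theta|\le n^{-1/2}$.

\begin{proposition}\label{prop:scales}
There is $c>0$ such that the following holds with probability $1-e^{-\Omega(n)}$. For every $v\in\mathcal N$ and every $T\in[n^{-1/2},e^{cn}]$ with $W_v(R,T)\le n^D$,
\begin{equation}\label{eqn:scales}
W_v(R,LT)\le n^\eta L\,W_v(r_0,T).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\mathcal G$ holds and that $v,T$ violate the statement. Let $T'$ and $s$ be integer powers of $2$ with $T\le T'<2T$ and $s\le W_v(r_0,T)<2s$. Then $n^{-1/2}\le s\le n^D$. There are $O(n\log n)$ pairs $(T',s)$, so we may fix one. With $\mu'=\mu/(64k)$, define the deterministic set
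$$\mathcal B:=\big\{v'\in[-2,2]^n:\ W_{v'}(2R,LT')\ge n^\eta Ls,\ \ V_{T',\mu'}(v')\le10s\big\}.$$

{\it The set $\mathcal B$ contains a neighbourhood of $v$.} As in \cite{RT,JSS}, we use a body adapted to the matrix:
$$\mathcal E:=\big\{u:\ \|u\|^2+\|Mu\|^2/L^2\le(R/(C_0LT'))^2\big\}.$$
On $\mathcal G$ we have $\Vol(\mathcal E)\ge(CLT')^{-n}$. Let $u\in\mathcal E$ and $v'=v+u$. Then $\|u\|\le1$, and $\|\theta\|_u\le R$ for $|\theta|\le LT'$. This gives the first condition in the definition of $\mathcal B$.

For $|\theta|\le T$ we have $\|\theta\|_u\le1$. So in any interval of length $T$, the set $\{\|\theta\|_{v'}\le r\}$ has measure at most $W_v(2r+1,T)$. Use this with $r=\log n$ and $r=R/3$. If $c$ is small, the integral of $e^{-\mu'\Psi(\theta v')}$ over the interval is at most
$$2s+n^De^{-\mu'\log^2n}+Te^{-\mu'R^2/9}\le3s.$$
Summing over intervals gives $V_{T',\mu'}(v')\le6s\sum_{m\ge0}e^{-\pi m^2/4}\le10s$. Hence $v+\mathcal E\subset\mathcal B$.

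{\it The set $\mathcal B$ has small weight.} Let $v'\in\mathcal B$, and put each index into $J$ independently with probability $1/(16k)$. Since $1-e^{-t}\ge t/2$ on $[0,1]$, we have $\E_JV_{T',\mu/2}(v'_J)\le V_{T',\mu'}(v')$. By Markov's inequality, some $J$ satisfies $k|J|\le n/4$ and $V_{T',\mu/2}(v'_J)\le20s$.

Split $\mathcal B$ according to $J$, and apply H\"older's inequality and Lemma \ref{lemma:moment} to each part. Since $s^{-|J|}\le n^{n/k}$, this gives
$$\int_{\mathcal B}\rho_{T'}\le C^n\Vol(\mathcal B)^{1-1/k}s^nn^{n/k}.$$
By Lemma \ref{lemma:counting}, $\Vol(\mathcal B)^{1-1/k}\le C^n(n^\eta Ls)^{-(1-2/k)n}$. As $n^\eta Ls\le n^{D+\ell+1}$, our choice of $k$ yields
\begin{equation}\label{eqn:weight}
\int_{\mathcal B}\rho_{T'}\le C^nL^{-n}n^{-\eta n/2}.
\end{equation}

{\it Conclusion.} On $\mathcal G$, the vector $Mv$ is within $1/T'$ of a point $z$ in a fixed set $\mathcal Z\subset\R y$ of size at most $C^n$. For $v'\in v+\mathcal E$ we then have $\|Mv'-z\|\le2\sqrt n/T'$. Therefore
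$$\sum_{z\in\mathcal Z}\int_{\mathcal B}T'^ne^{-\pi T'^2\|Mv'-z\|^2}dv'\ge(CL)^{-n}.$$
By \eqref{eqn:rho}, \eqref{eqn:weight} and Markov's inequality, this has probability at most $C^nn^{-\eta n/2}$.
\end{proof}

\section{Proof of Theorem \ref{theorem:step1}}\label{section:step1}

The remaining argument is deterministic. Fix $v$ with $\|v\|_\infty=1$ satisfying the conclusions of Lemma \ref{lemma:sparse} and Proposition \ref{prop:scales}, and write $W=W_v$. Let $T^*$ be the largest $T\le e^{cn}$ with $W(R,T)\le n^D$. Then \eqref{eqn:scales} holds on $[n^{-1/2},T^*]$. Also $T^*\ge L^4$, because $W(R,T)\le2T$.

\subsection{Active scales}
Set $h:=n^{1/2-3\eta}$. Call $x>0$ {\it active} if $\|\theta\|_v\le n^\eta$ for some $\theta\in[x/h,x]$.

If $x$ is active, then some multiple $\theta'\in(2x,3x]$ of this $\theta$ has $\|\theta'\|_v\le3hn^\eta$. Let $1\le\tau\le n^\eta$. The translates of $\{|t|\le x:\|t\|_v\le r\}$ by $j\theta'$, $0\le j\le(\tau-1)/3$, are disjoint. They show that
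$$W(r+n^{1/2-\eta},\tau x)\ge(\tau/4)\,W(r,x).$$
Iterate this a bounded number of times. If all points of $[x,x']$ are active and $x'/x\le n^{O(1)}$, we obtain
\begin{equation}\label{eqn:growth}
W(r+O(n^{1/2-\eta}),x')\gg(x'/x)\,W(r,x).
\end{equation}

Let $a_0:=n^{-1/2}$. The active points of $[a_0,\infty)$ form a closed set containing $[a_0,ha_0]$. Write its components in increasing order as $[a_i,hb_i]$, $i\ge0$. We allow $b_i=\infty$, and we put $a_{i+1}=\infty$ if the $i$-th component is the last one. Then $l_i:=b_i/a_i\ge1$, and every $\theta\ge a_0$ with $\|\theta\|_v\le n^\eta$ lies in some $[a_i,b_i]$. For $a_i\le T<a_{i+1}$ define
$$\Pi(T):=a_0l_0\cdots l_{i-1}\min(l_i,T/a_i).$$

\begin{lemma}\label{lemma:twosided}
If $a_i\le T<a_{i+1}$, $i\le3\ell$ and $\Pi(T)\le n^D$, then
$$W(r_0,T)\ll\Pi(T)\qquad\text{and}\qquad W(R/2,T)\gg h^i\,\Pi(T).$$
\end{lemma}

\begin{proof}
For $r\le n^\eta$ and $a_m\le T'\le a_{m+1}$, \eqref{eqn:cover} gives
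$$W(r,T')=W(r,\min(T',b_m))\le3\min(l_m,T'/a_m)\,W(2r,a_m).$$
Apply this for $m=i,\dots,0$, and use $W(r,a_0)\le2a_0$. This proves the first bound.

For the second, start from $W(C_0,a_0)=2a_0$. Apply \eqref{eqn:growth} to $[a_m,hb_m]$ for each $m<i$, and then to $[a_i,\min(b_i,T)]$. The final radius is $O(n^{1/2-\eta})\le R/2$.
\end{proof}

\subsection{The lengths of the components}
We claim that
\begin{equation}\label{eqn:lengths}
b_0\le L^4,\qquad\text{and}\qquad l_i\le L/h^i\quad\text{whenever }i\ge1\text{ and }a_i\le T^*.
\end{equation}

By Lemma \ref{lemma:sparse} and continuity, there are $\theta_j\in[0,L^3]$ with $\|\theta_j\|_v=3jr_0$ for $0\le j\le n^{1/5}$. The translates of $\{|t|\le L^3:\|t\|_v\le r_0\}$ by the $\theta_j$ are disjoint, so
$$W(n^{1/4},2L^3)\ge n^{1/5}W(r_0,L^3).$$
If $b_0>L^4$, then \eqref{eqn:growth} gives $W(R,L^4)\gg n^{1/5}L\,W(r_0,L^3)$. This contradicts \eqref{eqn:scales}, so $b_0\le L^4$.

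Next, for every $i\ge0$,
\begin{equation}\label{eqn:Pi}
P_i:=L^4\prod_{m=1}^i\frac L{h^m}\le n^{4\ell+i\ell-(1-6\eta)i^2/4}\le n^{4\ell+\ell^2/(1-6\eta)}\le n^{\ell^2+4.2\ell}.
\end{equation}
Let $i\ge1$ and $a_i\le T^*$, and assume \eqref{eqn:lengths} for smaller indices. Then $\Pi(a_i)\le P_{i-1}$. Also $h^{i-1}\le L$, so $i\le3\ell$. Apply Lemma \ref{lemma:twosided} at $a_i$, and then \eqref{eqn:growth} to $[a_i,a_i\min(L,hl_i)]$. Together with \eqref{eqn:scales} this gives
$$\min(L,hl_i)\,h^i\,\Pi(a_i)\ll W(R,La_i)\le n^\eta L\,W(r_0,a_i)\ll n^\eta L\,\Pi(a_i).$$
Since $n^\eta=o(h)$, the minimum must be $hl_i$, and $l_i\le L/h^i$. This proves \eqref{eqn:lengths}.

\subsection{Completion of the proof}
Let $T\le T^*$ and $a_i\le T<a_{i+1}$. By \eqref{eqn:lengths} we have $\Pi(T)\le P_i$, and Lemma \ref{lemma:twosided} applies. By \eqref{eqn:scales} and \eqref{eqn:Pi},
$$W(R,LT^*)\ll n^{\ell^2+5.2\ell+\eta}=o(n^D).$$
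The maximality of $T^*$ now forces $T^*=e^{cn}$, that is,
\begin{equation}\label{eqn:S1}
W(R,e^{cn})\le n^D.
\end{equation}

We next show by induction that, for integers $0\le j\le2\ell$,
$$W(r_0,L^{j+4})\ll P_j=L^{j+4}h^{-j(j+1)/2}.$$
This is trivial for $j=0$. Let $j\ge1$ and $a_i\le L^{j+4}<a_{i+1}$. If $i\le j$, then $W(r_0,L^{j+4})\ll P_i\le P_j$, because $h^j\le L$. If $i>j$, then Lemma \ref{lemma:twosided} and \eqref{eqn:scales} give
$$W(r_0,L^{j+4})\ll h^{-j-1}W(R,L^{j+4})\le h^{-j}L\,W(r_0,L^{j+3})\ll P_j.$$
Since $(1-6\eta)(j+1)\ge j$, one more application of \eqref{eqn:scales} yields
\begin{equation}\label{eqn:S2}
W(R,L^{j+5})\ll n^{\eta-j^2/4}L^{j+5}.
\end{equation}

Finally, each vector in Theorem \ref{theorem:step1} has the form $\lambda v$ with $v\in\mathcal N$ and $\lambda\ge L^{-2}$. By \eqref{eqn:cover},
$$W_{\lambda v}(R/2,T)=\lambda^{-1}W(R/2,\lambda T)\le(L^2+2T/T')\,W(R,T').$$
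Taking $T'=e^{cn}$ and using \eqref{eqn:S1} gives \eqref{eqn:R1} with $c_0=c/2$. Taking $T'=L^{j+5}$ and using \eqref{eqn:S2} gives \eqref{eqn:R2}. \qed

\section{Proof of Theorem \ref{theorem:step2}}\label{section:step2}

Let $M$ be admissible. Let $\mathcal H$ be the span of its eigenvectors with eigenvalues in $[-nL,nL]$. On $\mathcal G$ this space has codimension $o(n)$. We identify $\R^J$ with the vectors of $\R^n$ supported on $J$.

\begin{lemma}\label{lemma:inverse}
Fix $J\subset[n]$ with $|J|\gg n$. Let $Y\in\R^J$ be $\nu$-lazy and independent of $M$, where $\mu\le\nu\le2\mu$. Then $M^{-1}Y$ is regular with probability $1-e^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
On $\mathcal G$, the projection $P$ onto $\mathcal H\cap\R^J$ has rank at least $|J|/2$. By Lemma \ref{lemma:relative} with $Q=0$, we have $\|PY\|\ge1$ with probability $1-e^{-\Omega(n)}$. In that case $\|M^{-1}Y\|\ge1/(nL)$, so $\|M^{-1}Y\|_\infty\ge L^{-2}$. Now apply Theorem \ref{theorem:step1} conditionally on $Y$.
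\end{proof}

For a rectangular matrix $\Gamma$, and independent $\mu$-lazy vectors $Y,Z$, put
$$\varphi(\Gamma):=\E e(\langle\Gamma Y,Z\rangle)=\E e^{-\mu\Psi(\Gamma Y)}=\E e^{-\mu\Psi(\Gamma^\top Z)}\in(0,1].$$
The last two expressions show that deleting rows or columns can only increase $\varphi$.

The first part of the next lemma is a Fourier form of decoupling, as in \cite{CTV,Ng,CJMS2}. The second is a correlation inequality of the kind found in \cite{RS,Pr}. Both are proved in Appendix \ref{appendix:decoupling}.

\begin{lemma}\label{lemma:decoupling}
\begin{enumerate}
\item Let $G$ be a fixed symmetric matrix, and let $\Gamma$ be its block with rows in $J^c$ and columns in $J$. Then
$|\E_xe(t\langle G(x+f),x+f\rangle)|^2\le\varphi(2t\Gamma)$.
\item For a $\mu$-lazy $Y$, we have $\E\prod_{i=1}^me^{-\mu\Psi(\Gamma_iY)}\ge\prod_{i=1}^m\varphi(\Gamma_i)$.
\end{enumerate}
\end{lemma}

From now on fix $J$ with $|J|=\lfloor R^2/16\rfloor$, and let $\Gamma$ be the corresponding block of $M^{-1}$. By \eqref{eqn:Esseen},
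\begin{equation}\label{eqn:Q}
Q_n(\ep)\ll\sup_M\ \ep\int_{|t|\le1/\ep}\E\,\varphi(t\Gamma)^{1/2}dt.
\end{equation}

\subsection{A preliminary bound}
For $Y\in\R^J$ we have $\Gamma Y=(M^{-1}Y)_{J^c}$. So Lemma \ref{lemma:inverse} and \eqref{eqn:regular} give
$$\int_{-T}^T\E\varphi(t\Gamma)\,dt\le K+e^{-\Omega(n)}T.$$
By the Cauchy-Schwarz inequality, $Q_n(\ep)\ll(K\ep)^{1/2}+e^{-\Omega(n)}$. This holds for every $\ell$. By Lemma \ref{lemma:reduction}, in the symmetric model with any fixed $\gamma$,
\begin{equation}\label{eqn:half}
\P(\sigma_n(M_n)\le\ep)\le n^{O(1)}\ep^{1/2}+e^{-\Omega(n)}.
\end{equation}

\subsection{High frequencies}
We compare $M$ with a copy in which eight or nine rows are resampled. The two inverses differ by a matrix of low rank, whose bilinear form can be estimated by Plancherel's identity.

\begin{lemma}\label{lemma:high}
There is $c>0$ such that $\E\varphi(t\Gamma)\le n^{O(1)}t^{-4}+e^{-\Omega(n)}$ for $1\le|t|\le e^{cn}$.
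\end{lemma}

\begin{proof}
{\it Choosing the rows.} Assume $\mathcal G$, and let $N$ be a principal submatrix of size at least $n-7$. Some unit vector of $\mathcal H$ is supported on its index set, so $\|N^{-1}\|\ge1/(nL)$. Hence $N^{-1}$ has an entry of absolute value at least $2L^{-2}$. It therefore has a principal minor of order $m\in\{1,2\}$ of absolute value at least $L^{-2m}$. By Jacobi's identity, deleting these $m$ indices multiplies $|\det N|$ by at least $L^{-2m}$.

Starting from $M$ and repeating, we find $I\subset[n]$ of size $d\in\{8,9\}$ for which the event
$$\mathcal A_I:=\{|\det M|\le L^{2d}|\det N|\}$$
holds, where $N$ is now the principal submatrix on $I^c$. There are $n^{O(1)}$ such sets. So it suffices to prove, for each fixed $I$, that
\begin{equation}\label{eqn:goal}
\big(\E\,\varphi(t\Gamma)1_{\mathcal A_I}\big)^2\le n^{O(1)}|t|^{-d}+e^{-\Omega(n)}.
\end{equation}

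{\it Resampling.} Write
$$M=\begin{pmatrix}N&U\\U^\top&U_0\end{pmatrix},\qquad S:=U_0-U^\top N^{-1}U.$$
Then $\mathcal A_I=\{|\det S|\le L^{2d}\}$. The block of $M^{-1}$ on $I$ is $S^{-1}$, and its block on $I^c$ is
$$N^{-1}+N^{-1}US^{-1}U^\top N^{-1}.$$
Let $\Gamma_1$ be $\Gamma$ with the indices in $I$ deleted. Keep $N$, resample $(U,U_0)$ independently, and mark the resulting objects with a prime. By the Cauchy-Schwarz inequality in $N$, the left side of \eqref{eqn:goal} is at most
$$\E\,\varphi(t\Gamma_1)\varphi(t\Gamma_1')1_{\mathcal A_I}1_{\mathcal A_I'}.$$

Let $Y\in\R^{J\setminus I}$ be $\mu$-lazy, and let $Z\in\R^{J^c\setminus I}$ be $\mu/2$-lazy and independent of $Y$. Lemma \ref{lemma:decoupling}(2) and the inequality $\Psi(u-u')\le2\Psi(u)+2\Psi(u')$ give
\begin{equation}\label{eqn:difference}
\varphi(t\Gamma_1)\varphi(t\Gamma_1')\le\E_Ye^{-\frac\mu2\Psi(t(\Gamma_1-\Gamma_1')Y)}=\E_{Y,Z}\,e(t\langle\Sigma H^\top Y,H^\top Z\rangle).
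\end{equation}
Here $H:=N^{-1}(U\ \ U')$ has $2d$ columns, and $\Sigma:=\operatorname{diag}(S^{-1},-S'^{-1})$.

{\it Smoothing.} Let $\delta=e^{-c'n}$ with $c'>0$ small, and assume $|t|\le\delta^{-1/10}$. By \eqref{eqn:half} and Markov's inequality, outside an event of probability $e^{-\Omega(n)}$ the norms of $N^{-1},M^{-1},M'^{-1},U,U'$ are at most $\delta^{-1/10}$. Then $\|\Sigma\|\le\delta^{-1/10}$ and $\|H\|\le2\delta^{-1/5}$.

Add to $H^\top Y$ and $H^\top Z$ independent Gaussian vectors of density $\delta^{-2d}e^{-\pi\|\cdot\|^2/\delta^2}$. Since $\E\|Y\|,\E\|Z\|\ll\sqrt n$, this changes the right side of \eqref{eqn:difference} by $O(\sqrt n\,\delta^{3/5})$. Let $p_Y,p_Z$ be the densities of the two smoothed vectors, given $M$ and $M'$. By the Cauchy-Schwarz inequality and Plancherel's identity, on $\mathcal A_I\cap\mathcal A_I'$ the smoothed expectation has absolute value at most
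$$\int p_Z(u)\,|\widehat{p_Y}(t\Sigma u)|\,du\le\frac{\|p_Y\|_2\|p_Z\|_2}{|\det(t\Sigma)|^{1/2}}\le|t|^{-d}L^{2d}\|p_Y\|_2\|p_Z\|_2.$$

It remains to show that $\E\|p_Y\|_2^2$ and $\E\|p_Z\|_2^2$ are $n^{O(1)}$. Let $\tilde Y$ be the difference of two independent copies of $Y$, which is $2\mu$-lazy, and let $v=N^{-1}\tilde Y$. The $2d$ columns of $(U\ \ U')$ are independent of each other and of $v$. So Plancherel's identity and \eqref{eqn:char} give
$$\E\|p_Y\|_2^2\le\E_v\Big(\int_\R e^{-2\pi\delta^2\theta^2-\mu\Psi(\theta v)}d\theta\Big)^{2d}.$$
The inner integral never exceeds $1/\delta$. The matrix $N$ is admissible with $\ell+1$ in place of $\ell$. By Lemma \ref{lemma:inverse} and \eqref{eqn:regular}, the integral is at most $n^{O(1)}+e^{-\Omega(n)}/\delta$ with probability $1-e^{-\Omega(n)}$, with constants independent of $c'$. For small $c'$ we get $\E\|p_Y\|_2^2\le n^{O(1)}$. The same argument applies to $p_Z$, and \eqref{eqn:goal} follows.
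\end{proof}

\subsection{Low frequencies}
Here we find a single regular vector which accounts for all the $t$ at which $\varphi(t\Gamma)$ is not negligible.

\begin{lemma}\label{lemma:low}
For $1\le T\le n^{O(1)}$,
$$\int_{-T}^T\E\,\varphi(t\Gamma)^{1/2}dt\le1+\sup_{v\text{ regular}}W_v(R/2,T).$$
\end{lemma}

\begin{proof}
Let $\beta:=\exp(-n^{1/4})$, and let $Y\in\R^J$ be $\mu$-lazy. By \eqref{eqn:half}, Lemma \ref{lemma:inverse} and Markov's inequality, with probability $1-n^{-\omega(1)}$ the matrix $M$ satisfies
$$\|M^{-1}\|\le\beta^{-1/2}\qquad\text{and}\qquad\P_Y(M^{-1}Y\text{ is not regular})\le e^{-\Omega(n)}.$$
Fix such an $M$, and let $\mathcal S:=\{|t|\le T:\varphi(t\Gamma)\ge\beta\}$. It suffices to find a regular $v$ with $\|t\|_v\le R/2$ for all $t\in\mathcal S$.

Choose a maximal family $t_1,\dots,t_m\in\mathcal S$ whose $2^m$ subset sums are more than $\beta$ apart. Then $2^m\le1+2mT/\beta$, so $m\le2n^{1/4}$. By maximality, every $t\in\mathcal S$ is within $\beta$ of a combination of the $t_i$ with coefficients in $\{0,\pm1\}$. By Lemma \ref{lemma:decoupling}(2),
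$$\E_Y\exp\Big(-\mu\sum_i\Psi(t_i\Gamma Y)\Big)\ge\beta^m\ge e^{-2\sqrt n}.$$
Thus $\mu\sum_i\Psi(t_i\Gamma Y)\le3\sqrt n$ with probability at least $e^{-2\sqrt n}/2$. The Poisson tail bound gives $\|Y\|\le n^2$ with probability $1-e^{-\Omega(n)}$. So some $Y$ satisfies both inequalities and makes $v:=M^{-1}Y$ regular.

For this $Y$ and every $t\in\mathcal S$,
$$\sqrt{\Psi(t\Gamma Y)}\le\sum_i\sqrt{\Psi(t_i\Gamma Y)}+C_0\beta\|v\|\ll n^{3/8}.$$
Hence $\Psi(tv)\le O(n^{3/4})+2|J|\le R^2/4$.
\end{proof}

We can now prove Theorem \ref{theorem:step2}. By monotonicity we may assume that $\ep\ge e^{-cn}$, with $c$ from Lemma \ref{lemma:high}. Split the integral in \eqref{eqn:Q} at $|t|=n^{C}$, where $C$ is a large constant. By Lemma \ref{lemma:low} and \eqref{eqn:R1}, the inner part is $O(K)$. By Lemma \ref{lemma:high}, the integrand in the outer part is at most $n^{O(1)}t^{-2}+e^{-\Omega(n)}$, so that part is at most $1+e^{-\Omega(n)}/\ep$. This proves the first bound.

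The second bound follows from \eqref{eqn:Q}, Lemma \ref{lemma:low} with $T=L^{j+7}$, and \eqref{eqn:R2}, since $L^{-j-7}\le n^{-j^2/4}$. \qed

\section{Proofs of Theorem \ref{theorem:iid} and Proposition \ref{prop:lower}}\label{section:rest}

\begin{proof}[Proof of Theorem \ref{theorem:iid}]
Take $\ell=\gamma+3$. The proof of Theorem \ref{theorem:step1} applies to $M=M_n$ with two changes. First, the probability of $\mathcal G$ is estimated with the product over all pairs $(i,j)$, whose mean is again at most $e$. Second, the rows are independent, so \eqref{eqn:rho} holds with $V_{T,\mu}(v)^n$ in place of $\rho_T(v)$. At $T=T'$ this function is at most $(10s)^n$ on $\mathcal B$, so \eqref{eqn:weight} follows directly from Lemma \ref{lemma:counting}.

For each $i$, choose $v^{(i)}$ with $\|v^{(i)}\|_\infty=1$, orthogonal to the rows other than $\row_i(M)$ and depending only on them. Then $Mv^{(i)}$ is a multiple of the $i$-th coordinate vector. So $v^{(i)}$ is regular with probability $1-e^{-\Omega(n)}$.

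If $\sigma_n(M)\le\ep$, take a unit vector $w$ with $\|M^\top w\|\le\ep$, and an index $i$ with $|w_i|\ge n^{-1/2}$. Pairing $M^\top w$ with $v^{(i)}$ gives $|\langle\row_i(M),v^{(i)}\rangle|\le n\ep$. By \eqref{eqn:Esseen}, \eqref{eqn:char} and \eqref{eqn:regular}, for every $T\le1/(n\ep)$,
$$\P(\sigma_n(M)\le\ep)\ll\frac nT\sup_{v\text{ regular}}W_v(R/2,T)+e^{-\Omega(n)}.$$
Taking $T=1/(n\ep)$ gives the bound of Theorem \ref{theorem:main}. Taking $T=L^{j+7}$ gives \eqref{eqn:j}. As before, these two bounds imply the conclusion of Theorem \ref{theorem:exponent}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We use a variant of the example of Jain, Sah and Sawhney \cite{JSS}, which develops earlier examples of Rudelson and of Tao and Vu \cite{TVcomp}. Let $F_n=\operatorname{diag}(f,n^\gamma,\dots,n^\gamma)$ with $|f|\le3$ to be chosen. Write
$$X_n=\begin{pmatrix}x_{11}&y^\top\\x&X'\end{pmatrix},$$
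where $y=x$ in the symmetric model. The standard net argument gives $\|X'\|=O(\sqrt n)$ with probability at least $1/2$. On this event, testing $M_n$ on the vector $(1,-(n^\gamma+X')^{-1}x)$ gives $\sigma_n(M_n)\le|f-q|$, where
$$q:=-x_{11}+\sum_{j\ge1}(-1)^{j-1}n^{-\gamma j}\langle X'^{\,j-1}x,y\rangle\in[-3,3].$$

Fix an integer $p\ge1$. For $j<p$, the inner product above is an integer of size $O(n^{(j+1)/2})$. The terms with $j\ge p$ sum to $O(n^{(p+1)/2-\gamma p})$. So $q$ lies in a fixed union of $O(n^{(p-1)(p+2)/4})$ intervals of length $O(n^{(p+1)/2-\gamma p})$. Cover this union by intervals of length $\ep$, and choose $f\in[-3,3]$ in the most likely one. Then
\begin{equation}\label{eqn:lower}
\P(\sigma_n(M_n)\le\ep)\gg\min\big(n^{-(p-1)(p+2)/4},\ \ep\,n^{\gamma p-p(p+3)/4}\big).
\end{equation}

For the first claim, let $p$ be a nearest integer to $2\gamma-3/2$. Then
$$\gamma p-p(p+3)/4\ge(\gamma-3/4)^2-1/16>(\gamma-1)^2.$$
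It remains to take $\ep=n^{-C}$ with $C$ large.

For the second claim, let $\beta=\min(\sqrt B,\gamma)$, so that $A_0=B+2\gamma\beta-\beta^2$. Take $p=\max(1,\lfloor2\beta-1/2\rfloor)$. Then
$$(p-1)(p+2)/4<B\qquad\text{and}\qquad\gamma p-p(p+3)/4\ge2\gamma\beta-\beta^2-5\gamma/2.$$
With $\ep=n^{-A_0+3\gamma}$, both terms in \eqref{eqn:lower} exceed $n^{-B}$ by a positive power of $n$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lemma:relative}}\label{appendix:relative}

Let $g\in\R^d$ and $u\in P\R^d$ be independent, each with density $e^{-\pi\|\cdot\|^2}$ on its space. Put $w=Q^{1/2}g+u$. For $0<s\le1$ and an $s$-lazy vector $Y_s$,
$$\Phi(s):=\E e^{-s\Psi(w)}=\E e(\langle w,Y_s\rangle)=\E e^{-\pi\langle(Q+P)Y_s,Y_s\rangle}.$$
Let $\E_s$ denote expectation over $(g,u)$ reweighted by $e^{-s\Psi(w)}/\Phi(s)$. Set
$$m:=\E_s\Psi(w)=-\Phi'(s)/\Phi(s).$$
We show that $m\gg j$. First,
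$$\E_se^{\pi\|u\|^2/2}=2^{j/2}\,\E e^{-\pi\langle(Q+2P)Y_s,Y_s\rangle}/\Phi(s)\le2^{j/2},$$
so $\E_s\|u\|^2\le j$ by Jensen's inequality. Next, integration by parts in $u$ gives
$$\E_s\tr(P\nabla^2\Psi(w))=\E_s\big(2\pi\langle u,\nabla\Psi(w)\rangle+s\|P\nabla\Psi(w)\|^2\big).$$
In one variable, the bounds $c_1\le|\zeta|\le c_2$ imply
$$\Psi''\ge4\pi^2(c_1^2-c_2^2\Psi),\qquad(\Psi')^2\le8\pi^2c_2^2\Psi.$$
The Hessian of $\Psi$ is diagonal, and the diagonal entries of $P$ lie in $[0,1]$ and sum to $j$. Therefore
$$4\pi^2(c_1^2j-c_2^2m)\le2\pi\sqrt{8\pi^2c_2^2jm}+8\pi^2c_2^2m,$$
which implies $m\gg j$.

Integrating over $\nu/2\le s\le\nu$ gives $\Phi(\nu)\le e^{-c\nu j}\Phi(\nu/2)$. Finally, $\Phi(\nu/2)\le\E e^{-\pi\langle QY',Y'\rangle}$. \qed

\section{Proof of Lemma \ref{lemma:decoupling}}\label{appendix:decoupling}

(1) Let $q(x)=\langle G(x+f),x+f\rangle$, and let $x_J'$ be an independent copy of $x_J$. The difference $q(x_J,x_{J^c})-q(x_J',x_{J^c})$ equals $2\langle\Gamma(x_J-x_J'),x_{J^c}\rangle$ plus terms which do not involve $x_{J^c}$. Apply the Cauchy-Schwarz inequality in $x_{J^c}$, and then \eqref{eqn:char} twice. With $Z$ a $\mu$-lazy vector, we get
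\begin{align*}
|\E e(tq)|^2&\le\E e^{-\mu\Psi(2t\Gamma(x_J-x_J'))}=\E_Z\big|\E_{x_J}e(2t\langle\Gamma^\top Z,x_J\rangle)\big|^2\\
&\le\E_Ze^{-2\mu\Psi(2t\Gamma^\top Z)}\le\varphi(2t\Gamma).
\end{align*}

(2) From $1-\cos a\cos b\le(1-\cos a)+(1-\cos b)$ we get
$$\Psi(u+u')+\Psi(u-u')\le2\Psi(u)+2\Psi(u').$$
By the inequality of arithmetic and geometric means,
$$\E\cos(2\pi\langle u,Y\rangle)\cos(2\pi\langle u',Y\rangle)=\tfrac12\big(e^{-\mu\Psi(u+u')}+e^{-\mu\Psi(u-u')}\big)\ge e^{-\mu\Psi(u)}e^{-\mu\Psi(u')}.$$
Hence $\E g_1(Y)g_2(Y)\ge\E g_1(Y)\,\E g_2(Y)$ whenever $g_1$ and $g_2$ are averages of functions of the form $\cos(2\pi\langle u,\cdot\rangle)$. This class is closed under products. It contains each function $e^{-\mu\Psi(\Gamma_iY)}=\E_Z\cos(2\pi\langle\Gamma_i^\top Z,Y\rangle)$. The claim follows by induction on $m$. \qed

\end{document}
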